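\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Current fluctuations for the Burgers equation]{Current
fluctuations and symmetry breaking for the Burgers action functional
on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the action functional of the weakly asymmetric exclusion
process on the line, started from the stationary state of density
$\rho$. We compute the least action $\Phi(J)$ needed to carry a mass
$J$ across the origin in time $T$, for all $\rho$, $T$ and $J$, and we
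classify the optimal paths. Below the mean current the problem is not
convex. We reduce it to a static minimum problem on an explicit plane
curve, by means of two hidden monotone profiles which pair each
critical path with the solution of a convex problem. For $\rho=1/2$
the optimal path is unique if $T\le16$. If $T>16$ the particle-hole
symmetry is broken on an explicit bounded interval of currents, at
whose endpoints $\Phi$ is not twice differentiable. For large $T$ the
function $\Phi$ is not convex.
\end{abstract}

\maketitle

\section{Introduction}

In the macroscopic fluctuation theory \cite{mft} the probability of a
rare event for a lattice gas is obtained by minimizing an action
functional. A basic non-stationary example is the current which
crosses the origin, in a given time, in an infinite system. For the
symmetric exclusion process this problem is convex. It is derived from
the particle system in \cite{SV}, and its value is known from
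microscopic computations \cite{DG,IMS}. Its Euler-Lagrange equations
are solved in \cite{MMS} by inverse scattering.

We study here the weakly asymmetric exclusion process \cite{KOV},
whose hydrodynamic limit is the viscous Burgers equation. The drift
destroys convexity. There may thus be several critical paths with the
same current, and one has to find all of them and compare their
actions.

The closest work is that of Krajenbrink and Le Doussal \cite{KL25}.
At the level of rigor of theoretical physics, they deduce from
microscopic formulas parametric expressions for the cumulants and the
rate function of the current. They also find Lax pairs for the
Euler-Lagrange equations. The integrability used below, and formulas
of the type of Theorem~\ref{t:up}, should be credited to them.
Formulas of this kind have many branches. For the Kardar-Parisi-Zhang
equation, which describes small deviations at strong asymmetry, a
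change of branch with symmetry breaking was found numerically in
\cite{JKM} and identified in \cite{KL17,KL22}. The difficulty in a
rigorous treatment is explained by Tsai \cite{Ts}: the scattering
problem has infinitely many candidate solutions, labelled by complex
zeros. For large deviations, some of them are excluded in \cite{Ts} by
an assumption. Dynamical phase transitions for the current are also
known in finite systems, in the long time limit \cite{BKL,BD}.

The purpose of this paper is to solve the variational problem for the
stationary weakly asymmetric process, for every density, asymmetry and
current. At half filling we obtain the complete phase diagram. There
is a critical asymmetry, beyond which the symmetry is first broken and
then restored as the current decreases. As far as we know, the rate
function had not been computed rigorously for any nonzero asymmetry,
and this phase diagram is new.

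The idea comes from the analysis, by Bertini, De Sole, Gabrielli,
Jona-Lasinio and Landim \cite{bdgjl}, of the quasi-potential for the
same action in a bounded interval. They attach to a critical path a
hidden monotone profile whose evolution is known. By integrating the
symplectic one-form they reduce the action to a boundary term, so that
the competition among critical paths becomes a static problem. We
attach \emph{two} hidden monotone profiles to each critical path of
the non-convex regime. They produce another admissible path, which
lies in a convex regime where uniqueness holds, and the two actions
differ by a boundary term. In this way no complex zeros have to be
discussed in the non-convex regime.

As in \cite{bdgjl}, our theorems concern the action functional. We do
not derive it here from the particle system.

\section{Notation and results}

\subsection*{The action functional}

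Fix $T>0$ and $\rho\in(0,1)$, and let $\Omega=[0,T]\times\bb R$. Set
$\sigma(a)=a(1-a)$, $s(a)=a\log a+(1-a)\log(1-a)$, and
$s(a|b)=s(a)-s(b)-s'(b)(a-b)$. A \emph{path} is a continuous function
$n:\Omega\to\bb R$ such that $n(0,0)=0$, the density $u:=n_x$ takes
values in $[0,1]$, and
\begin{equation}\label{path}
n_t=u_x-\sigma(u)(1+2E)
\end{equation}
in the sense of distributions, for a measurable field $E$ with
\begin{equation*}
I(n):=\int_{\bb R}s(u(0,x)|\rho)\,dx
+\iint_\Omega\sigma(u)E^2\,dx\,dt<\infty\;.
\end{equation*}
For $E=0$ the density solves $u_t+\sigma(u)_x=u_{xx}$. By scaling, $T$
is the square of the driving field, or the inverse of the viscosity,
for a problem on a unit time interval. The mass which crosses the
origin is $J(n):=-n(T,0)$. We study
\begin{equation}\label{Phi}
\Phi(J):=\inf\{I(n):\ J(n)=J\}\;.
\end{equation}
Its minimizers are called \emph{optimal paths}. The mean current is
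$\bar J=T\sigma(\rho)$, and $\Phi(\bar J)=0$. The map
\begin{equation}\label{sym}
u(t,x)\mapsto 1-u(t,-x)\;,\qquad n(t,x)\mapsto x+n(t,-x)
\end{equation}
exchanges $\rho$ and $1-\rho$ and preserves action and current. We
thus state the results for $\rho\le1/2$.

\subsection*{Characterization of the rate function}

For $\theta>0$ let
\begin{equation*}
h(\theta)=2\log\sinh\frac\theta2\;,\qquad
\Gamma(\theta)=\int_0^\theta a\coth\frac a2\,da\;.
\end{equation*}
For $y\in(0,1)\setminus\{\rho\}$ let
\begin{equation*}
Z(y)=\log\frac{(y-\rho)^2}{4\sigma(\rho)\sigma(y)}+T\sigma(y)
=h\big(|s'(y)-s'(\rho)|\big)+T\sigma(y)\;.
\end{equation*}
Given $z\in\bb R$, the solutions of $Z(y)=z$ are the zeros in $(0,1)$
of the entire function
\begin{equation*}
P_z(y)=(y-\rho)^2-4\sigma(\rho)\,\sigma(y)\,e^{z-T\sigma(y)}\;.
\end{equation*}
We have $Z'>0$ on $(\rho,1/2]$. Let $y_*(z)$ be the solution of $Z=z$
in $(\rho,1/2)$ if there is one, and $y_*(z)=1/2$ otherwise. Define
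\begin{equation}\label{ell}
\ell(z)=s'(y_*(z))+\frac1{2\pi}\int_{\bb R}
\log\frac{|P_z(\frac12+i\xi)|}{\sigma(\rho)(\frac14+\xi^2)}\,
\frac{d\xi}{\frac14+\xi^2}\;,\qquad
\Psi(z)=\int_{-\infty}^z\ell\;.
\end{equation}

\begin{theorem}\label{t:up}
The maps $\ell:\bb R\to(0,\infty)$ and
$z\mapsto z-h(\ell(z))\in(\bar J,\infty)$ are increasing
homeomorphisms. For $J=z-h(\ell(z))$ there is a unique optimal path,
and
\begin{equation*}
\Phi(J)=\Psi(z)-\Gamma(\ell(z))\;.
\end{equation*}
\end{theorem}

To describe the currents below the mean, introduce the plane curve
\begin{equation*}
\mc C=\{(y_1,y_2):\ 0<y_2<\rho<y_1<1,\ Z(y_1)=Z(y_2)\}\;.
\end{equation*}
On $\mc C$ we write $z=Z(y_1)$, $\theta_i=|s'(y_i)-s'(\rho)|$,
$\Theta=\theta_1+\theta_2$ and $\alpha=\Theta-\ell(z)$. We shall see
that $\alpha>0$. Set
\begin{equation}\label{JG}
\mc J=z-h(\alpha)\;,\qquad
\mc G=\Psi(z)+\Gamma(\alpha)
+\int_{y_2}^{y_1}\frac{Z(y)-z}{\sigma(y)}\,dy\;.
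\end{equation}
Our main result is the following.

\begin{theorem}\label{t:low}
For each $J<\bar J$,
\begin{equation*}
\Phi(J)=\min\big\{\mc G(y_1,y_2):\ (y_1,y_2)\in\mc C,\
\mc J(y_1,y_2)=J\big\}\;.
\end{equation*}
The optimal paths are in one-to-one correspondence with the minimizers
of the right hand side.
\end{theorem}

\subsection*{Symmetry breaking}

Let $\rho=1/2$. If $T>16$, let
\begin{equation*}
v_\pm=\tfrac12\big(1\pm\sqrt{1-16/T}\,\big)\;.
\end{equation*}
Denote by $J^*$ and $J_*$ the values of $\mc J$ at
$y_1=1-y_2=(1+\sqrt v)/2$ for $v=v_-$ and $v=v_+$, respectively.

\begin{theorem}\label{t:pt}
Let $\rho=1/2$. Then $\Phi\in C^1(\bb R)$ and the following statements
hold.
\begin{itemize}
\item[(i)] If $T\le16$, the optimal path is unique for every $J$.
\item[(ii)] If $T>16$, then $J_*<J^*<\bar J$. For $J\in(J_*,J^*)$
there are exactly two optimal paths, exchanged by \eqref{sym}. For any
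other $J$ the optimal path is unique. The function $\Phi$ is twice
differentiable neither at $J_*$ nor at $J^*$.
\item[(iii)] If $T$ is large enough, $\Phi$ is not convex.
\end{itemize}
\end{theorem}

\section{Hamiltonian picture}\label{s:ham}

Let $H$ be the momentum conjugate to $u$. As in \cite{bdgjl}, we use
also the variable $K=s'(u)-H$. Throughout the paper
\begin{equation*}
u=\frac{e^{H+K}}{1+e^{H+K}}\;,\qquad p=H_x\;,\qquad k=K_x\;.
\end{equation*}
The canonical equations read
\begin{equation}\label{can}
-H_t=H_{xx}+(1-2u)\,p(1+p)\;,\qquad K_t=K_{xx}-(1-2u)\,k(1-k)\;.
\end{equation}
If $\lambda$ is the multiplier of the constraint in \eqref{Phi}, the
boundary conditions are
\begin{equation}\label{bc}
H(T,x)=\lambda\one_{x>0}\;,\qquad K(0,x)=s'(\rho)-\lambda\one_{x>0}\;.
\end{equation}
We denote by $H_\pm$, $K_\pm$ these values for $\pm x>0$.

A \emph{critical path with multiplier $\lambda$} is a bounded solution
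of \eqref{can}--\eqref{bc} which is smooth for $0<t<T$, with $H$
continuous on $\Omega\setminus\{(T,0)\}$ and $K$ continuous on
$\Omega\setminus\{(0,0)\}$. Since $u_x=\sigma(u)(k+p)$, equations
\eqref{can} give $u_t=[\sigma(u)(k-p-1)]_x$. We can thus define $n$ by
\begin{equation}\label{n}
n_x=u\;,\qquad n_t=\sigma(u)(k-p-1)\;,\qquad n(0,0)=0\;,
\end{equation}
and \eqref{path} holds with $E=p$. Conversely, $n$ determines $p$, and
hence $\lambda$, $H$ and $K$.

We need a Lax pair of Landau-Lifshitz type, compare \cite{KL25}. Let
\begin{gather*}
\gamma=\binom1{e^K},\qquad \omega=(1,e^H),\qquad
\Pi=\frac{\gamma\omega}{\omega\gamma},\qquad \bar\Pi=1-\Pi,\\
N=\diag(0,1),\qquad X=\bar\Pi N\Pi,\qquad Y=\Pi N\bar\Pi .
\end{gather*}
For $y\in\bb C$ set $W=(u+y-1)\Pi+kX-pY$, $U=(N-y)\Pi$, $V=(N-y)W$,
and consider the linear system
\begin{equation}\label{lax}
\psi_x=U\psi\;,\qquad \psi_t=V\psi\;.
\end{equation}

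\begin{lemma}\label{l:lax}
For arbitrary smooth $H$ and $K$,
\begin{equation}\label{zc}
\begin{split}
\Pi_t-W_x+\Pi V-WU
&=\big[K_t-K_{xx}+(1-2u)k(1-k)\big]X\\
&\quad+\big[H_t+H_{xx}+(1-2u)p(1+p)\big]Y\;.
\end{split}
\end{equation}
Hence \eqref{lax} is compatible if \eqref{can} holds. In this case
$\tr U=\chi_x$ and $\tr V=\chi_t$, where $\chi=n-yx+\sigma(y)t$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(u)$. We have $N=u\Pi+X+Y+(1-u)\bar\Pi$,
$YX=\sigma\Pi$, $XY=\sigma\bar\Pi$ and $d\Pi=X\,dK+Y\,dH$.
Differentiating $X=(N-u)\Pi$ and $Y=\Pi(N-u)$ we get
$kX_x-pY_x=(1-2u)(k^2X-p^2Y)$. Moreover,
$\Pi V-WU=u_x\Pi-(u-y)\Pi_x$. These identities give \eqref{zc}, whose
product with $N-y$ is $U_t-V_x+[U,V]$. The traces follow from
$\tr NX=\tr NY=\sigma$.
\end{proof}

\section{Optimal paths}

In this section we prove that optimal paths exist and are critical,
and that the critical path is unique for $\lambda\ge0$. We use
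classical facts on parabolic equations: the Gaussian bounds and the
Harnack inequality for the heat operator with a bounded drift
\cite{Ar}, the interior $W^{2,1}_q$ and Schauder estimates, and the
interior gradient bound for bounded solutions of
$|v_t-v_{xx}|\le C(1+v_x^2)$ \cite[Ch.~IV--V]{LSU}.

\begin{lemma}\label{l:est}
Let $v$ be continuous on $\Omega\setminus\{(0,0)\}$ and locally in
$W^{2,1}_q$ for $0<t<T$ and all $q<\infty$. Assume that
$v(0,x)=v_\pm$ for $\pm x>0$, that $|v|\le C_0$, and that
\begin{equation*}
v_t=v_{xx}+bv_x+F\;,\qquad |b|\le1+|v_x|\;,\qquad
|F|\le C_0e^{-x^2/C_0}\;.
\end{equation*}
Then, for some $C=C(C_0,T)$,
\begin{equation}\label{est}
|v(t,x)-v(0,x)|+\sqrt t\,|v_x(t,x)|\le
C\big(e^{-x^2/(Ct)}+t\,e^{-x^2/C}\big)\;.
\end{equation}
The H\"older norms of $v$ and $v_x$ on $\{t\ge t_0\}$ are bounded in
terms of $C_0,T,t_0$. If $F=0$, then $v_x$ has the sign of $v_+-v_-$
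at every point of $(0,T]\times\bb R$.
\end{lemma}

\begin{proof}
The functions $w=e^{\pm(v-v_+)}-1$ are bounded, vanish for $t=0$,
$x>0$, and satisfy $w_t\le w_{xx}+|w_x|+C|F|$. The Gaussian bounds
give the estimate on $v$ for $x>0$. The case $x<0$ is the same. The
gradient bound, rescaled to cylinders of radius $\sqrt t/2$, gives
$|v_x|\le C/\sqrt t$. Hence $|b|\le C/\sqrt t$, and the linear
$W^{2,1}_q$ estimates in the same cylinders give the remaining bounds.

Let $F=0$ and, say, $v_-\le v_+$. By the maximum principle
$v_-\le v\le v_+$. Suppose that $v(t_1,x_1)>c>v(t_1,x_2)$ with
$x_1<x_2$. Let $O_1$, $O_2$ be the components of $\{v>c\}$, $\{v<c\}$
in $(0,t_1]\times\bb R$ which contain these two points. They are
disjoint. Hence it is impossible that $O_1$ reaches $\{t=0,x>0\}$
while $O_2$ reaches $\{t=0,x<0\}$. Thus some $O_i$ touches $\{t=0\}$
at most at the origin. Then $(e^{|v-c|}-1)\one_{O_i}$ is a bounded
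subsolution of $w_t=w_{xx}+|w_x|$ whose initial datum vanishes outside
one point. It must vanish, a contradiction. Therefore $v_x\ge0$. If
$v_-<v_+$, strict positivity follows from the Harnack inequality for
$(v_x)_t=(v_x)_{xx}+(bv_x)_x$.
\end{proof}

For a critical path the lemma applies to $K$ and, reversing time, to
$H$. In particular $p$ and $-k$ have the sign of $\lambda$. By the
Schauder estimates, all the derivatives of $H$ and $K$ have Gaussian
decay in $x$, locally uniformly in $t\in(0,T)$.

The next lemma replaces any path by a regular one. Let $w=p(1+p)$ and
let $w_\pm$ be its positive and negative parts. Note that
$w_-\le\min\{1/4,|p|\}$. Given a path $n^*$ with density $u^*$,
consider
\begin{equation}\label{mod}
\begin{split}
-H_t&=H_{xx}+(1-2u)w_+-(1-2u^*)w_-\;,\\
K_t&=K_{xx}-(1-2u)k(1-k)-2(u-u^*)w_-\;.
\end{split}
\end{equation}

\begin{lemma}\label{l:desc}
Let $\Lambda$ be a compact interval. There are $\lambda\in\Lambda$ and
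a solution of \eqref{mod}, \eqref{bc} with the following properties.
The bounds of Lemma~\ref{l:est} hold with constants independent of
$n^*$, formula \eqref{n} defines a path $n$, and $\lambda$ is the
projection on $\Lambda$ of $\lambda+J(n^*)-J(n)$. For every path
$\tilde n$, with density $\tilde u$ and field $\tilde E$,
\begin{multline}\label{id}
I(\tilde n)-\lambda J(\tilde n)=I(n)-\lambda J(n)
+\int s(\tilde u(0)|u(0))\\
+\iint\Big\{\sigma(\tilde u)(\tilde E-p)^2+w_+(\tilde u-u)^2
+w_-\big[(u-u^*)^2-(\tilde u-u^*)^2\big]\Big\}\;.
\end{multline}
This identity holds also for any critical path, with $u^*=u$.
\end{lemma}

\begin{proof}
Truncate the factors $1+p$ and $1-k$ at the levels $\pm m$, $m\ge1$.
The nonlinearities are then Lipschitz in $p$ and $k$. Given
$\lambda\in\Lambda$ and a measurable $u:\Omega\to[0,1]$, Picard
iteration solves the first equation in \eqref{mod} and then the
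second, uniquely. The maximum principle gives $|H|\le|\lambda|$ and
$|K|\le|s'(\rho)|+|\lambda|+T/2$. Lemma~\ref{l:est} applies to $H$
with $F=0$, and then to $K$, uniformly in $m,u,u^*$. Let $u'$ be given
by $s'(u')=H+K$, let
\begin{equation*}
J'=\bar J+\int_0^\infty[u'(T,x)-u'(0,x)]\,dx\;,
\end{equation*}
and let $\lambda'$ be the projection on $\Lambda$ of
$\lambda+J(n^*)-J'$. By the estimates and by uniqueness, the map
$(u,\lambda)\mapsto(u',\lambda')$ is compact and continuous in
$L^2(\Omega,e^{-x^2}dx\,dt)\times\Lambda$. By Schauder's theorem it
has a fixed point. We let $m\to\infty$ along a subsequence and obtain
a solution of \eqref{mod}, \eqref{bc}. The terms by which \eqref{mod}
differs from \eqref{can} cancel in $H_t+K_t$, so that \eqref{n} is
consistent. By \eqref{est}, $I(n)<\infty$ and $J(n)=J'$.

Let $\delta=\tilde n-n$. Both $\delta$ and $p$ are locally in
$L^2_tH^1_x\cap H^1_tH^{-1}_x$, the first grows at most linearly and
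the second has Gaussian decay. By \eqref{path} and \eqref{mod},
\begin{equation*}
\frac d{dt}\int p\,\delta=\int\Big\{
p\big[\sigma(u)(1+2p)-\sigma(\tilde u)(1+2\tilde E)\big]
+(\tilde u-u)\big[(1-2u)w-2(u-u^*)w_-\big]\Big\}.
\end{equation*}
Since $(1-2u)(\tilde u-u)=\sigma(\tilde u)-\sigma(u)+(\tilde u-u)^2$,
the integrand equals the expression in braces in \eqref{id} plus
$\sigma(u)p^2-\sigma(\tilde u)\tilde E^2$. As $t\uparrow T$,
$\int p\,\delta\to\lambda[J(n)-J(\tilde n)]$. At $t=0$ we have
$\delta(0,0)=0$ and $H-\lambda\one_{x>0}=s'(u)-s'(\rho)$. Hence
\begin{equation*}
-\int p\,\delta=\int[s'(u)-s'(\rho)](\tilde u-u)
=\int\big[s(\tilde u|\rho)-s(u|\rho)-s(\tilde u|u)\big]\;,
\end{equation*}
and \eqref{id} follows.
\end{proof}

\begin{proposition}\label{p:opt}
\emph{(i)} For each $J$ there is an optimal path, and every optimal
path is critical.

\emph{(ii)} For each $\lambda\ge0$ there is a unique critical path. It
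is the unique minimizer of $I-\lambda J$, and it depends continuously
on $\lambda$. Its current $J_\lambda$ defines an increasing
homeomorphism of $[0,\infty)$ onto $[\bar J,\infty)$, and its action
is $\lambda J_\lambda-\int_0^\lambda J_a\,da$.
\end{proposition}

\begin{proof}
The paths $\rho x-\sigma(\rho)t+t\zeta(x)$, with $\zeta\in C_c^\infty$
and $\zeta'$ small, show that $\Phi$ is finite.

\emph{(i)} Let $J(n^*)=J$ and apply Lemma~\ref{l:desc} with
$\Lambda=[-L,L]$, where $L$ exceeds both values $\Phi(J\pm(T+1))$. If
$J(n)<J$, then $\lambda=L$. Since $\iint w_-\le\iint|p|=TL$, identity
\eqref{id} gives $I(\tilde n)\ge L$ whenever $J(\tilde n)=J+T+1$,
contrary to the choice of $L$. The case $J(n)>J$ is excluded in the
same way. Thus $J(n)=J$, and \eqref{id} with $\tilde n=n^*$ gives
$I(n)\le I(n^*)$. A minimizing sequence can therefore be replaced by
one which satisfies the bounds of Lemma~\ref{l:est} uniformly. By
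dominated convergence, any limit point of it is optimal.

If $n^*$ is optimal, the remainder in \eqref{id} vanishes for
$\tilde n=n^*$. Then $n^*$ and $n$ have the same initial datum and
solve \eqref{path} with the same field $p$. Their difference solves a
heat equation with a drift which is bounded on $\{t\le T'\}$ for each
$T'<T$. Hence $n^*=n$ and \eqref{mod} reduces to \eqref{can}.
Smoothness follows from the Schauder estimates.

\emph{(ii)} If $\lambda\ge0$, then $p\ge0$ and $w_-=0$.
Lemma~\ref{l:desc} with $\Lambda=\{\lambda\}$ gives a critical path.
By \eqref{id} and the previous argument, any critical path is the
unique minimizer of $I-\lambda J$. Uniqueness and Lemma~\ref{l:est}
give continuity. The function $\lambda\mapsto\sup(\lambda J-I)$ is
convex and vanishes at $0$. It has the continuous subgradient
$J_\lambda$, which is therefore its derivative. Distinct multipliers
give distinct minimizers, hence distinct currents. Finally,
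$J_\lambda\ge J-\Phi(J)/\lambda$ for all $J$, so that
$J_\lambda\to\infty$.
\end{proof}

\section{Currents above the mean}

\subsection*{The linear system}

Fix a critical path, with any $\lambda$ and $\rho$. By \eqref{est},
$\Pi$ and $n-\rho x+\sigma(\rho)t$ converge as $x\to\pm\infty$ to
limits independent of $t$. The rate is Gaussian, uniformly in
$t\in[0,T]$. The usual Volterra equations then provide, for each
$y\in\bb C$, unique solutions $f^\pm$, $g^\pm$ of $\psi_x=U\psi$ such
that
\begin{equation*}
f^\pm\to\binom{e^{H_\pm}}{-1}\;,\qquad
e^{-\chi}g^\pm\to\binom{-y(1-\rho)}{(1-y)\rho\,e^{-H_\pm}}
\qquad(x\to\pm\infty)
\end{equation*}
at a Gaussian rate. They are entire in $y$ and continuous on $\Omega$.
For each of them, $\psi_t-V\psi$ solves the first equation in
\eqref{lax} and decays at one end faster than any exponential, so it
vanishes. By Lemma~\ref{l:lax}, the bracket
$[\psi,\psi']=e^{-\chi}\det(\psi,\psi')$ of two solutions of
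\eqref{lax} is constant on $\Omega$. Set
\begin{equation*}
A_+(y)=[f^-,g^+]\;,\qquad A_-(y)=[f^+,g^-]\;.
\end{equation*}
A direct substitution, using \eqref{bc}, shows that
\begin{equation}\label{const}
f^\pm(T,\cdot)\ \text{ and }\ (e^{-\chi}g^\pm)(0,\cdot)\
\text{ are constant on }\{\pm x\ge0\}\;.
\end{equation}
The next computation follows the scheme of \cite{KL22,MMS}.

\begin{lemma}\label{l:fact}
If $\lambda\ne0$, then $A_+A_-=P_z$, where $z=J(n)+h(|\lambda|)$.
\end{lemma}

\begin{proof}
At infinity we find $[f^\pm,g^\pm]=\rho-y$. Evaluating at $(T,0)$ and
at $(0,0)$, respectively, we get from \eqref{const}
\begin{equation*}
[f^-,f^+]=(e^\lambda-1)\,e^{J(n)-T\sigma(y)}\;,\qquad
[g^-,g^+]=(1-e^{-\lambda})\,\sigma(\rho)\sigma(y)\;.
\end{equation*}
It remains to use the Pl\"ucker identity
$[f^-,g^-][f^+,g^+]=[f^-,f^+][g^-,g^+]+A_+A_-$.
\end{proof}

For $y\in(0,1)$, the \emph{slope} $r=-\psi_2/\psi_1$ of a real
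solution satisfies
\begin{equation}\label{ric}
r_x=(1-u)(1-e^Hr)\big(yr-(1-y)e^K\big)\;.
\end{equation}
The right hand side is positive between the two curves
$\beta_f=e^{-H}$ and $\beta_g=e^{K-s'(y)}$, and negative outside.

\begin{lemma}\label{l:slope}
Let $\lambda\ne0$ and $y\in(0,1)$. Let either $\psi=f^\pm$,
$\beta=\beta_f$, $t<T$, or $\psi=g^\pm$, $\beta=\beta_g$, $t>0$. If
the slope $r$ of $\psi(t,\cdot)$ is finite from $\pm\infty$ up to $x$,
then $(r-\beta)(t,x)$ has the sign of $\mp\lambda$.

If $\lambda>0$ these slopes are finite everywhere, $A_+$ has no zero
in $(\rho,1)$, and $A_-$ has no zero in $(0,\rho)$.
\end{lemma}

\begin{proof}
The difference $d=r-\beta$ solves $d_x=bd-\beta_x$ with $b$ bounded,
and has Gaussian decay at $\pm\infty$. Since $\beta_x$ has the sign of
$-\lambda$, variation of constants gives the first claim.

Let $\lambda>0$. The slopes of $f^-$, $g^-$ stay above $\beta$, and by
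\eqref{ric} they cannot reach $+\infty$ as $x$ increases. Those of
$f^+$, $g^+$ stay below $\beta$ and cannot reach $0$ as $x$ decreases.
If $y>\rho$, the slope of $f^-$ exceeds $e^{-\lambda}$, while that of
$g^+$ tends to $e^{K_+-s'(y)}<e^{-\lambda}$. Thus $A_+(y)\ne0$. If
$y<\rho$, the slope of $g^-$ exceeds $e^{K_+-s'(y)}>e^{-\lambda}$,
while that of $f^+$ tends to $e^{-\lambda}$. Thus $A_-(y)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}]
By Proposition~\ref{p:opt}, $z_\lambda=J_\lambda+h(\lambda)$ is an
increasing homeomorphism of $(0,\infty)$ onto $\bb R$. We show that
its inverse is $\ell$.

At $t=T$ and for $\pm x>0$, by \eqref{const}, we have
$g_1^\pm+e^{H_\pm}g_2^\pm=(\rho-y)e^\chi$. Therefore
$(g^\pm_2)_x=(1-y)(\rho-y)\,u\,e^{\chi-H_\pm}$. Let
$m(x)=u(T,x)\exp\{n(T,x)-n(T,0)-\rho x\}$. For $\pm(\re y-\rho)>0$ we
integrate from $\pm\infty$ and obtain
\begin{equation*}
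A_\pm(y)=(\rho-y)\Big[1\pm(1-e^{\mp\lambda})(1-y)
\int_{\pm x>0}m(x)\,e^{(\rho-y)x}dx\Big]\;.
\end{equation*}
In particular $A_+(1)=\rho-1$ and $A_-(0)=\rho e^\lambda$. On each
half-line $m'$ has Gaussian decay and depends continuously on
$\lambda\ge0$. An integration by parts extends the formula to all $y$.
By the Riemann-Lebesgue lemma,
\begin{equation*}
\frac{A_+(y)}y\to(1-e^{-\lambda})u(T,0+)-1\ne0\;,\qquad
\frac{A_-(y)}{1-y}\to1+(e^\lambda-1)u(T,0-)\ne0
\end{equation*}
as $y\to\infty$ in the half-planes $D_\pm=\{\pm(\re y-1/2)\ge0\}$,
respectively. The convergence is locally uniform in $\lambda\ge0$.
Hence the number of zeros of $A_\pm$ in $D_\pm$ can change with
$\lambda$ only through the line $\re y=1/2$. For $\lambda=0$ we have
$A_\pm=\rho-y$.

Let $\rho<1/2$. The imaginary part of $P_z(\frac12+i\xi)$ is
$(1-2\rho)\xi$, so the only possible zero on the line is $y=1/2$. By
Lemmata \ref{l:fact} and \ref{l:slope}, the zeros of $P_z$ in
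$(\rho,1)$ belong to $A_-$ and not to $A_+$. Thus $A_+$ never vanishes
in $D_+$. The only zero of $A_-$ in $D_-$ is $y_*(z_\lambda)$ as long
as $z_\lambda<Z(1/2)$. At $z_\lambda=Z(1/2)$ this simple zero leaves
$D_-$, and afterwards there is none.

Let $\rho=1/2$. For $\lambda>0$, $P_z$ is negative on the line. For
small $\lambda$ the only possible zero of $A_\pm$ in $D_\pm$ is the
one close to $1/2$, which is real. By Lemma~\ref{l:slope} it lies
outside $D_\pm$. Hence $A_\pm$ has no zero in $D_\pm$ for any
$\lambda>0$.

We apply the Poisson-Jensen formula to $A_+/y$ in $D_+$ at the point
$1$, and to $A_-/(1-y)$ in $D_-$ at the point $0$. Both Poisson
kernels equal $[2\pi(\frac14+\xi^2)]^{-1}$, and the zero $y_*$
contributes $s'(y_*)$. Adding the two formulas and using
Lemma~\ref{l:fact} we get $\lambda=\ell(z_\lambda)$. Finally,
\begin{equation}\label{mu}
\int_0^\lambda[J_a+h(a)]\,da=\lambda z_\lambda-\Psi(z_\lambda)\;,
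\end{equation}
and $\Gamma(\lambda)=\lambda h(\lambda)-\int_0^\lambda h$. The formula
for $\Phi$ thus follows from Proposition~\ref{p:opt}.
\end{proof}

\section{The static variational problem}

\subsection*{Hidden profiles}

Fix a critical path with $\lambda\ne0$. A \emph{hidden pair} at the
levels $0<y_2<\rho<y_1<1$ consists of nonzero real solutions $\psi^i$
of \eqref{lax} with $y=y_i$, $i=1,2$, whose slopes $r_i$ are finite on
$\Omega$, and such that
\begin{equation}\label{pair}
\begin{aligned}
&\psi^1\propto f^-\propto g^+,&&\psi^2\propto g^-\propto f^+
&&\text{if }\lambda<0\;,\\
&\psi^1\propto g^-\propto f^+,&&\psi^2\propto f^-\propto g^+
&&\text{if }\lambda>0\;.
\end{aligned}
\end{equation}
By Lemma~\ref{l:fact}, $Z(y_1)=Z(y_2)=J(n)+h(|\lambda|)$, so that
$(y_1,y_2)\in\mc C$. By Lemma~\ref{l:slope}, the \emph{hidden
profiles} $\varphi_i=\log r_i$ are well defined and
\begin{equation}\label{inter}
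K-s'(y_1)\le\varphi_1\le-H\le\varphi_2\le K-s'(y_2)\;.
\end{equation}
The outer inequalities are strict for $t>0$, and the inner ones for
$t<T$. By \eqref{ric} the profiles increase in $x$, strictly if
$0<t<T$.

We claim that $\Delta:=\varphi_2-\varphi_1$ stays in a compact subset
of $(0,\Theta)$. Its limits as $x\to\pm\infty$ are $\theta_1$ and
$\theta_2$, in some order. At $t=T$, on each closed half-line, $e^{-H}$
is a constant solution of \eqref{ric}. One of the $r_i$ has a
different limit at infinity, so it never meets this constant, and
$\Delta>0$. The same argument with $e^{K-s'(y_i)}$ gives
$\Delta<\Theta$ at $t=0$. This proves the claim. By \eqref{const},
\begin{equation}\label{D0}
\Delta(T,0)=|\lambda|\;,\qquad\Delta(0,0)=\Theta-|\lambda|\;.
\end{equation}

\begin{lemma}\label{l:pair}
\emph{(i)} For each $(y_1,y_2)\in\mc C$, the critical path with
multiplier $\ell(z)$ has a hidden pair at these levels. Moreover
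$\ell(z)<\min\{\theta_1,\theta_2\}$.

\emph{(ii)} A critical path with $\lambda<0$ has a hidden pair for
exactly one choice of levels.
\end{lemma}

\begin{proof}
\emph{(i)} We have $P_z(y_i)=0$. By Lemmata \ref{l:fact} and
\ref{l:slope}, $A_-(y_1)=A_+(y_2)=0$, which is \eqref{pair}. The
slopes are finite and satisfy \eqref{inter} for $0<t<T$. By continuity
they are finite on $\Omega$. The profile $\varphi_1$ increases from
$-\theta_1$ to $-\lambda$, and $\varphi_2$ from $0$ to
$\theta_2-\lambda$. This gives the inequality.

\emph{(ii)} The symmetry \eqref{sym} acts by $x\mapsto-x$ and
\begin{equation*}
(H,K,\varphi,y)\mapsto(\lambda-H,\,-\lambda-K,\,-\lambda-\varphi,\,1-y)\;,
\end{equation*}
and exchanges the roles of the two levels. It is thus enough to
discuss $y_1$, for arbitrary $\rho$.

For $x>0$ we have $H(0,x)>\lambda$, hence $u(0,x)>\rho$. Fix
$t_0\in(0,T)$ with $\sup u(t_0,\cdot)>\rho$. Let $\mc Y$ be the set of
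$y\in(\rho,1)$ for which the slope $r$ of $f^-(t_0,\cdot)$ satisfies
$\beta_g\le r\le\beta_f$ on $\bb R$. Recall that $r(-\infty)=1$, that
$r<\beta_f$ as long as $r$ is finite, and that $r$ increases as long
as $r>\beta_g$. Hence $\mc Y$ contains all $y$ so close to $1$ that
$\sup\beta_g<1$. If $y\in\mc Y$ then $\beta_g\le\beta_f$, that is,
$u(t_0,\cdot)\le y$. Thus $y_1:=\inf\mc Y>\rho$, and $y_1\in\mc Y$ by
continuity.

For $y=y_1$ we have $r>\beta_g$, because at a contact point
$r_x=0<(\beta_g)_x$. As $x\to+\infty$, $r$ tends to the limit of
$\beta_f$ or to that of $\beta_g$. In the first case
$r(x_0)>\sup\beta_g$ for some $x_0$. This inequality, and $r>\beta_g$
on $(-\infty,x_0]$, persist for $y$ slightly below $y_1$. Such $y$
would belong to $\mc Y$, which is impossible. So the second case
occurs. Since $f^+$ dominates $g^+$ at $+\infty$ for $y>\rho$, we
conclude that $f^-\propto g^+$.

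The direction of this solution is continuous on
$[0,T]\times[-\infty,\infty]$. The set of times at which its slope is
everywhere finite is therefore open. It is also closed, by the bounds
of Lemma~\ref{l:slope}. Hence it is $[0,T]$.

For $0<r<\beta_f$ the right hand side of \eqref{ric} increases with
$y$. If two levels $y_1<y_1'$ were admissible, comparison from
$-\infty$ would give $r\le r'$. At $+\infty$ this reads
$s'(y_1)\ge s'(y_1')$, a contradiction.
\end{proof}

\subsection*{The dual path}

Given a hidden pair, define the matrices $R$ and $B$ by
\begin{equation*}
R\psi^i=y_i\psi^i\;,\qquad
B\psi^i=\diag\Big(\frac1{y_i},\frac1{1-y_i}\Big)\psi^i\;,\qquad i=1,2\;.
\end{equation*}
They are functions of $(\varphi_1,\varphi_2)$. Since
$0<\Delta<\Theta$, they are well defined and $B$ is invertible, with
\begin{equation}\label{nu}
\nu:=\log|\det B|
=\log\frac{e^\Theta-e^\Delta}{y_1(1-y_2)(e^\Delta-1)}
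=\frac{h(\Theta-\Delta)-h(\Delta)}2+\text{const}\;.
\end{equation}
We claim that $\hat\Pi=B\Pi B^{-1}$ is the projection associated to
bounded real functions $\hat H$, $\hat K$. This is where the ordering
\eqref{inter} is needed. The vector $(1,-e^{-H})$, which spans the
kernel of $\Pi$, is a convex combination of the vectors $(1,-r_i)$,
with weights $c_i$. Let $\eta_i=e^K/(e^K+r_i)$. Then
$y_2\le\eta_2<\eta_1\le y_1$ and
$(\eta_1-\eta_2)\gamma=\eta_1\binom1{-r_1}-\eta_2\binom1{-r_2}$.
Therefore
\begin{equation}\label{B}
B\binom1{-e^{-H}}=\sum_i\frac{c_i}{y_i}
\binom1{-e^{\varphi_i+s'(y_i)}},\quad
B\gamma=-\sum_i\frac{|y_i-\eta_i|}{y_i(\eta_1-\eta_2)}
\binom1{e^{K+s'(y_i)}}.
\end{equation}
Thus $e^{-\hat H}$ is a weighted mean of the $e^{\varphi_i+s'(y_i)}$,
and $e^{\hat K}$ is a weighted mean of the $e^{K+s'(y_i)}$. This
proves the claim. In what follows a hat denotes the quantities built
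from $(\hat H,\hat K)$. We identify $(\hat H,\hat K)$ with
$(\hat H+c,\hat K-c)$, $c\in\bb R$, as this shift only conjugates
\eqref{lax} by a constant diagonal matrix.

\begin{proposition}\label{p:dual}
The pair $(\hat H,\hat K)$ is a critical path. Its multiplier
$\hat\lambda$ has the sign of $-\lambda$, and
\begin{equation*}
|\lambda|+|\hat\lambda|=\Theta\;,\qquad
J(\hat n)+h(|\hat\lambda|)=J(n)+h(|\lambda|)\;.
\end{equation*}
It has a hidden pair at the same levels, and the construction applied
to this pair gives back $(H,K)$.
\end{proposition}

\begin{proof}
The algebraic part is a Darboux transformation, see \cite{MS}. Let
$S=\diag(1,-1)$ and
\begin{equation*}
M(y)=B(R-y)=S+(N-y)B\;.
\end{equation*}
If $\psi$ solves \eqref{lax}, then $M\psi$ solves the system with
matrices $(N-y)\Pi'$ and $(N-y)W'$, where
\begin{equation*}
\Pi'=(B_x+S\Pi+BU)M^{-1}\;,\qquad W'=(B_t+SW+BV)M^{-1}\;.
\end{equation*}
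Differentiating $M(y_i)\psi^i=0$ we see that the residues of $\Pi'$
and $W'$ at $y_i$ vanish. Their behavior as $y\to\infty$ then gives
$\Pi'=\hat\Pi$ and $W'=\hat W+W_0$, with $W_0$ independent of $y$. The
new system is compatible. Hence the sum of the right hand side of
\eqref{zc}, for $(\hat H,\hat K)$, and of
\begin{equation*}
-(W_0)_x+\hat\Pi(N-y)W_0-W_0(N-y)\hat\Pi
\end{equation*}
vanishes. The coefficient of $y$ shows that $W_0=w_1\hat\Pi+w_2$ with
scalar $w_i$. The diagonal blocks with respect to $\hat\Pi$ show that
the $w_i$ do not depend on $x$. As $x\to+\infty$, the derivatives of
$B$, as well as $p,k,\hat p,\hat k$, tend to $0$, and
$\hat u\to\rho$ by \eqref{B}. So $W'$ and $\hat W$ both behave as
$(\rho+y-1)\hat\Pi$. Thus $W_0=0$ and $(\hat H,\hat K)$ solves
\eqref{can}.

The required continuity follows from \eqref{B}. Let $\lambda<0$. By
\eqref{const}, at $t=T$ we have $c_1=1$ for $x<0$ and $c_2=1$ for
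$x>0$. At $t=0$ we have $\eta_2=y_2$ for $x<0$ and $\eta_1=y_1$ for
$x>0$. Hence
\begin{equation}\label{hatbc}
\hat H(T,x)=H(T,x)-s'(y_j)\;,\qquad \hat K(0,x)=K(0,x)+s'(y_j)\;,
\end{equation}
where $j=1$ for $x<0$ and $j=2$ for $x>0$. This is \eqref{bc} with
$\hat\lambda=\lambda+\Theta$. If $\lambda>0$ the indices are exchanged
and $\hat\lambda=\lambda-\Theta$. The sign changes because
$|\lambda|<\Theta$, by \eqref{D0}. Comparing the traces of the two
linear systems we get $\hat n=n+\nu-\nu(0,0)$. The relation between
the currents then follows from \eqref{D0} and \eqref{nu}.

The range of $M(y_1)$ is spanned by $B\psi^2$, and that of $M(y_2)$ by
$B\psi^1$. The new system has therefore solutions at the levels $y_1$,
$y_2$ with profiles $\hat\varphi_1=\varphi_2+s'(y_2)$ and
$\hat\varphi_2=\varphi_1+s'(y_1)$. By \eqref{hatbc}, these converge at
a Gaussian rate to the limits required by \eqref{pair}. Any other
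combination of $\hat f^\pm$ and $\hat g^\pm$ has a slope which
converges only exponentially, since $y_i\ne\rho$. So they form a
hidden pair. Finally $\hat BB$ is the constant matrix
$\diag(y_1y_2,(1-y_1)(1-y_2))^{-1}$, which proves the last statement.
\end{proof}

\subsection*{The action as a boundary term}

Transformations of this kind are expected to be canonical \cite{KS}.
The next lemma plays the role of the integration of the symplectic
form along the unstable manifold in \cite{bdgjl}. Let
$\bar h(\theta)=\int_0^\theta h$.

\begin{lemma}\label{l:act}
If $\lambda<0$, then
\begin{equation*}
\big[I(\hat n)-\hat\lambda J(\hat n)\big]-\big[I(n)-\lambda J(n)\big]
=\bar h(|\lambda|)+\bar h(\hat\lambda)-\bar h(\theta_1)-\bar h(\theta_2)
-T(y_1-y_2)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\{F,G\}=F_tG_x-F_xG_t=(F_tG)_x-(F_xG)_t$ and
$\mc E=\sigma(u)p(1-k)$. Integrals in time are understood as limits of
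integrals over $[\delta,T-\delta]$. The limits and the integrations by
parts are justified by the Gaussian bounds. By \eqref{n},
$\sigma(u)p^2=\{H,n\}-uH_t-\mc E$. As in Lemma~\ref{l:desc},
$\iint\{H,n\}=\lambda J(n)-\int u(0)[s'(u(0))-s'(\rho)]$. Hence
\begin{equation}\label{a1}
I(n)-\lambda J(n)=\int\log\frac{1-u(0)}{1-\rho}
-\iint(uH_t+\mc E)\;,
\end{equation}
and the same holds for $\hat n$. We compare these terms.

\emph{Step 1: the energy.} Let $N'=B^{-1}NB$, $X'=\bar\Pi N'\Pi$ and
$Y'=\Pi N'\bar\Pi$. The identity $\Pi'=\hat\Pi$ of the previous proof
reads
\begin{equation}\label{Bx}
B^{-1}B_x=\Pi R-R\Pi+(N'-N)\Pi\;.
\end{equation}
The off-diagonal blocks of $B^{-1}\hat\Pi_xB=\Pi_x+[B^{-1}B_x,\Pi]$
give
\begin{equation*}
\hat p\,Y'=pY-\Pi R\bar\Pi\;,\qquad(1-\hat k)X'=(1-k)X+\bar\Pi R\Pi\;.
\end{equation*}
Since $\tr Y'X'=\sigma(\hat u)$, the trace of the product yields
\begin{equation*}
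\hat{\mc E}-\mc E=p\tr YR-(1-k)\tr XR-\tr\Pi R\bar\Pi R=(\tr\Pi R)_x\;.
\end{equation*}
In the last step we used $R_x=[N\Pi-\Pi R,R]$. The kernel of $\Pi$ has
the direction of $\psi^1$ at $-\infty$ and of $\psi^2$ at $+\infty$.
So $\tr\Pi R$ goes from $y_2$ to $y_1$, and
$\iint(\hat{\mc E}-\mc E)=T(y_1-y_2)$.

\emph{Step 2: the generating function.} Let
$b_i=\tr(\Pi B^{-1}\partial B/\partial\varphi_i)$. A common shift of
the $\varphi_i$ by $\zeta$ conjugates $B$ by $e^{\zeta N}$. Hence
$b_1+b_2=\tr\Pi(N'-N)$, which equals $\nu_x$ by \eqref{Bx}. Again by
\eqref{Bx}, $b_1\varphi_{1,x}+b_2\varphi_{2,x}=\nu_x$. Therefore
\begin{equation*}
b_2\,\Delta_x=\frac{d\nu}{d\Delta}\,(1-\varphi_{1,x})\,\Delta_x\;.
\end{equation*}
Only \eqref{ric} has been used to derive this. Replacing the
$\varphi_{i,x}$ by their values, it is thus an identity between
rational functions of $(e^H,e^K,r_1,r_2)$. As such, $\Delta_x$ is not
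identically zero, and we may cancel it. We get
\begin{equation*}
\tr\Pi B^{-1}B_t=\nu_x\varphi_{1,t}+b_2\Delta_t
=\nu_t+\{\varphi_1,\nu\}\;.
\end{equation*}
Let $\mc A=\log|\hat\omega B\gamma|-\log\omega\gamma-\nu$. Since
$B\gamma\propto\hat\gamma$ and $\hat\omega B\propto\omega$,
\begin{equation*}
\mc A_t=\hat u\hat H_t+uK_t+\tr\Pi B^{-1}B_t-u(H_t+K_t)-\nu_t
=\hat u\hat H_t-uH_t+\{\varphi_1,\nu\}\;.
\end{equation*}

\emph{Step 3: boundary values.} Let $d_1$, $d_2$ be the first
components of the two vectors in \eqref{B}. Computing $\det B$ on
these vectors gives
$e^\nu=d_1|d_2|\,e^{H-\hat H}\,\hat\omega\hat\gamma/\omega\gamma$. Thus
\begin{equation*}
e^{\mc A}=|d_2|\,e^{-\nu}\,\frac{1-u}{1-\hat u}
=\frac{e^{\hat H-H}}{d_1}\;\cdot
\end{equation*}
Let $j$ be as in \eqref{hatbc}. At $t=T$ we have $d_1=1/y_j$, so that
$e^{\mc A}=1-y_j$. At $t=0$ we have $\eta_i=y_i$ for $i\ne j$. Since
$\Delta=s'(\eta_1)-s'(\eta_2)$, formula \eqref{nu} becomes
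$e^\nu=|y_j-\eta_j|/[\sigma(y_j)(\eta_1-\eta_2)]$, and
$|d_2|e^{-\nu}=1-y_j$. Hence
\begin{equation*}
\mc A(T)-\mc A(0)=\log\frac{1-\hat u(0)}{1-u(0)}\;\cdot
\end{equation*}
By \eqref{a1} and the previous steps, the left hand side in the lemma
equals $\iint\{\varphi_1,\nu\}-T(y_1-y_2)$.

At $t=T$, $\varphi_1$ is constant for $x<0$. For $x>0$, $\varphi_2$ is
constant and $\Delta$ goes from $|\lambda|$ to $\theta_1$. At $t=0$,
$\varphi_1$ is constant for $x>0$. For $x<0$, $\varphi_2$ is constant
and $\Delta$ goes from $\theta_2$ to $\hat\lambda$. Thus
\begin{equation*}
\iint\{\varphi_1,\nu\}=-\Big[\int\nu\,\varphi_{1,x}\,dx\Big]_0^T
=\int_{\hat\lambda}^{\theta_2}\nu\,d\Delta
-\int_{\theta_1}^{|\lambda|}\nu\,d\Delta\;.
\end{equation*}
The two intervals have the same length, so the constant in \eqref{nu}
cancels. What remains is
$\bar h(|\lambda|)+\bar h(\hat\lambda)-\bar h(\theta_1)-\bar h(\theta_2)$.
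\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
By Lemma~\ref{l:pair}~(ii), a critical path with $\lambda<0$
determines a point of $\mc C$. By Proposition~\ref{p:dual}, its dual
has a positive multiplier and the same value of $z$. The dual is thus
the unique critical path with multiplier $\ell(z)$, and the original
path is recovered from it and from the levels. Conversely, by
Lemma~\ref{l:pair}~(i) and Proposition~\ref{p:dual}, every point of
$\mc C$ is obtained in this way. We have a bijection between $\mc C$
and the critical paths with negative multiplier, under which
$\lambda=-\alpha$ and $J(n)=\mc J$.

Since $\int_{y_2}^{y_1}Z/\sigma=\bar h(\theta_1)+\bar h(\theta_2)
+T(y_1-y_2)$, Lemma~\ref{l:act} and \eqref{mu} give
\begin{equation*}
I(n)=-\alpha[z-h(\alpha)]-\bar h(\alpha)-\ell(z)z+\Psi(z)
+\int_{y_2}^{y_1}\frac Z\sigma=\mc G\;.
\end{equation*}
By Proposition~\ref{p:opt}, for $J<\bar J$ optimal paths exist, and
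each of them is critical with $\lambda<0$. The theorem follows.
\end{proof}

\section{The phase transition}

In this section $\rho=1/2$ and we regard $Z$ as a function of
$\theta=|s'(y)|$. With $\tau=\tanh(\theta/2)$, $v=\tau^2$ and
$q=T\sigma(v)/4$,
\begin{equation*}
Z=s'(v)+\frac T4(1-v)\;,\qquad Z':=\frac{dZ}{d\theta}=\frac{1-q}\tau\;\cdot
\end{equation*}
If $T\le16$, $Z$ is strictly increasing and $\mc C$ is the diagonal
$\theta_1=\theta_2$. If $T>16$, $Z$ has exactly two critical points: a
non-degenerate maximum $\theta_-$ and a non-degenerate minimum
$\theta_+$, which correspond to $v_-$ and $v_+$. The part of $\mc C$
with $\theta_1<\theta_2$ is then an open arc $\mc C'$ joining
$(\theta_-,\theta_-)$ to $(\theta_+,\theta_+)$. Writing
$Z_i'=Z'(\theta_i)$, its tangent $(Z_2',Z_1')$ never vanishes. The
curve $\mc C$ consists of the diagonal, of $\mc C'$, and of the mirror
image of $\mc C'$.

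\begin{lemma}\label{l:mon}
The function $\mc J$ has negative derivative along the diagonal, and
nonzero derivative along $\mc C'$.
\end{lemma}

\begin{proof}
By \eqref{ell} the function $\ell$ is smooth, and by
Theorem~\ref{t:up}, $0\le\ell'\le\tanh(\ell/2)$. By \eqref{JG},
\begin{equation}\label{dJ}
\tanh\frac\alpha2\;d\mc J=\kappa\,dz-d\theta_1-d\theta_2\;,\qquad
\kappa:=\tanh\frac\alpha2+\ell'(z)\;.
\end{equation}
Let $\theta_1\le\theta_2$. By Lemma~\ref{l:pair},
$\ell<\theta_1\le\theta_2<\alpha$. Since
$\ell+\alpha=\theta_1+\theta_2$, the concavity of $\tanh$ gives
$\tau_2<\kappa\le\tau_1+\tau_2$. As $Z'<1/\tau$, on the diagonal
$\kappa Z'-2<0$, which is the first claim.

On $\mc C'$ we show that $Q:=Z_1'+Z_2'-\kappa Z_1'Z_2'>0$. The $Z_i'$
cannot be both negative. If they are both positive, then
$1/Z_1'+1/Z_2'>\tau_1+\tau_2\ge\kappa$. If $Z_1'Z_2'\le0$, we use
$\kappa>\tau_2$ and obtain
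\begin{equation*}
\tau_1Q\ge1-q_1q_2-(1-c)(1-q_2)\;,\qquad c:=\tau_1/\tau_2\in(0,1)\;.
\end{equation*}
Let $2d=s'(v_2)-s'(v_1)$ and $b=d/\sinh d<1$. The condition
$Z(\theta_1)=Z(\theta_2)$ reads $T(v_2-v_1)=8d$. Since
$v_2-v_1=2\sqrt{\sigma(v_1)\sigma(v_2)}\,\sinh d$, we get
\begin{equation*}
q_1q_2=b^2\;,\qquad c^2q_2=be^{-d}\;.
\end{equation*}
If $q_2\ge1$ we are done. Otherwise
\begin{equation*}
(1-c)(1-q_2)<(1-c^2)(1-q_2)\le\big(1-\sqrt{be^{-d}}\,\big)^2\le1-b^2\;.
\end{equation*}
The last inequality is equivalent to
$b\,[(be^d)^{1/2}+(be^d)^{-1/2}]\le2$. As $1\le be^d\le e^d$, the left
hand side is at most $2b\cosh(d/2)=d/\sinh(d/2)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pt}]
For $J\ge\bar J$, Proposition~\ref{p:opt} gives uniqueness and
$\Phi'=\lambda$. Let $J<\bar J$. By \eqref{JG},
\begin{equation}\label{dG}
d\mc G=-\alpha\,d\mc J\qquad\text{along }\mc C\;.
\end{equation}
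On the diagonal, $\mc J=T\sigma(y_1)+h(\theta)-h(\alpha)<\bar J$. By
Lemma~\ref{l:mon}, if $T>16$ then $J_*<J^*$ and $\mc J$ maps $\mc C'$
bijectively onto $(J_*,J^*)$. Every $J<\bar J$ is attained on $\mc C$.
Hence, for all $T$, $\mc J$ maps the diagonal bijectively onto
$(-\infty,\bar J)$. In view of Theorem~\ref{t:low}, this proves (i)
and the uniqueness statement in (ii).

For $J\in[J_*,J^*]$, let $D(J)$ be the value of $\mc G$ at the point
$(\theta,\theta)$ with current $J$, minus its value at the point
$(\theta_1,\theta_2)$ of the closure of $\mc C'$ with the same
current. Then $D(J_*)=D(J^*)=0$. Suppose that $D'(J)=0$ at an interior
point. By \eqref{dG} the two points have the same $\alpha$, hence the
same $z$, and thus $\theta_1+\theta_2=2\theta$. Therefore
$\theta_1<\theta<\theta_2$ are the three solutions of $Z=z$, and
\begin{equation*}
D(J)=\int_{\theta_1}^\theta(Z-z)+\int_\theta^{\theta_2}(z-Z)>0\;.
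\end{equation*}
Since $D$ vanishes at the endpoints and is positive at each interior
critical point, $D>0$ on $(J_*,J^*)$. On this interval the minimizers
are thus $(\theta_1,\theta_2)$ and $(\theta_2,\theta_1)$. The
corresponding paths are exchanged by \eqref{sym}, see the proof of
Lemma~\ref{l:pair}. By \eqref{dG}, $\Phi'=-\alpha$ is continuous on
$(-\infty,\bar J)$. Both $\alpha$ and $\mc G$ vanish as
$\theta\downarrow0$ on the diagonal, so $\Phi\in C^1(\bb R)$.

At the minimizer $z=J+h(-\Phi'(J))$. Let $J$ approach $J_*$ or $J^*$.
From outside the interval, $dz/dJ\to0$ by \eqref{dJ}. From inside,
$dz/dJ=-\tanh(\alpha/2)\,Z_1'Z_2'/Q$. Here $|Z_1'Z_2'|$ is comparable
to $(\theta_2-\theta_1)^2$, because the critical point of $Z$ is
non-degenerate. Moreover $Z_1'+Z_2'=O((\theta_2-\theta_1)^2)$, by the
trapezoidal rule applied to $\int_{\theta_1}^{\theta_2}Z'=0$. So
$dz/dJ$ stays away from zero, and $\Phi'$ is not differentiable at
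$J_*$ and $J^*$. This proves (ii).

As $T\to\infty$, $v_-=1-v_+$ is of order $1/T$. Hence
$-\Phi'(J_*)<2\theta_+=O(\log T)$. Consider the point of $\mc C'$ with
$\theta_1=\theta_-$, and let $J>J_*$ be its current. There
$\theta_2>\theta_+$, so that $T(1-v_2)/4<1/v_+<2$, and
\begin{equation*}
-\Phi'(J)=\alpha>\theta_2>h(\theta_2)>Z(\theta_-)-2=\frac T4-O(\log T)\;.
\end{equation*}
For large $T$ we get $\Phi'(J)<\Phi'(J_*)$, which proves (iii).
\end{proof}

\end{document}
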